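\documentclass[12pt,tbtags,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HK}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bd}{\mathbb{B}_d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}

\begin{document}

\title[Cyclicity and unbounded arguments]{Cyclicity, logarithms, and unbounded arguments in the Drury-Arveson space}
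\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a zero-free function in the Drury-Arveson space $H^2_d$. We prove, with no assumption on $\arg f$, that if $f$ is cyclic, then $\log f$ lies in the Pick-Smirnov class $N^+(H^2_d)$. The converse holds whenever $\log(1/f)$ stays a positive distance away from a subset of the right half plane that is not minimally thin at infinity. For instance, $|\arg f|$ may be as large as $\log(1/|f|)\log\log(1/|f|)$, and we determine exactly which bounds of this kind are permissible. In contrast to one variable, for $d\ge2$ the converse fails for outer functions: there is a non-cyclic multiplier $f$ with $\log f\in N^+(H^2_d)$ that is outer on every analytic disc and weak$^*$ sequentially cyclic in $H^\infty$. The positive results extend to all radially weighted Besov spaces.
\end{abstract}
\maketitle

\section{Introduction}

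Let $\HH$ be a Hilbert space of analytic functions on the unit ball $\Bd$ of $\C^d$, with multiplier algebra $\Mult(\HH)$. For $f\in\HH$ denote by $[f]$ the closure of $\Mult(\HH)f$ in $\HH$, and call $f$ cyclic if $[f]=\HH$. The Smirnov class of $\HH$ is
$$N^+(\HH)=\{u/v:\ u,v\in\Mult(\HH),\ v\text{ cyclic}\}.$$
We work with radially weighted Besov spaces, which are defined in Section \ref{prelim}. The main example is the Drury-Arveson space $H^2_d$, whose reproducing kernel is $(1-\la z,w\ra)^{-1}$. It is also a complete Pick space, and such spaces satisfy $\HH\subseteq N^+(\HH)$, see \cite{AHMR17}.

Put $G_1(\lambda)=\lambda$ and $G_{n+1}=\log(1+G_n)$ for $\re\lambda\ge0$. Aleman, Perfekt, Richter, Sundberg, and Sunkes \cite[Theorem 1.1]{APRSS2} proved the following for radially weighted Besov spaces with the complete Pick property. If $f\in \HH$ is zero-free and $\arg f=\im\log f$ is bounded, then $f$ is cyclic if and only if $\log f\in N^+(\HH)$. If also $\|f\|_\infty\le 1$, then $\log f$ may be replaced by any $G_n\circ\log(1/f)$. They asked whether the hypothesis on the argument can be weakened. Singular inner functions in $H^2(\D)$ show that it cannot be omitted altogether.

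Two later papers are closest to this one. For superharmonically weighted Dirichlet spaces on the unit disc $\D$, Aleman and Richter \cite{AR} showed that an \emph{outer} function with logarithm in the Smirnov class is cyclic. They also obtained the reverse implication under an integrability condition that allows unbounded arguments. On the ball, Datta and Richter \cite{DR} gave a version of the criterion for spaces without the Pick property. They keep the bounded argument, and they require the denominators to be weak$^*$ sequentially cyclic.

Our first theorem removes the hypothesis on the argument from one implication and from the statement about iterated logarithms. For the remaining implication we need a notion from potential theory. Let $\C_+=\{\lambda:\re\lambda>0\}$. A set $X\subseteq\C_+$ is \emph{thin} (minimally thin at infinity) if there is a superharmonic function $u\ge0$ on $\C_+$ such that the inequality $u(\lambda)\ge\re\lambda$ holds on $X$, but fails somewhere in $\C_+$. For $F\in\Hol(\Bd)$ and $\eta>0$ set
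$$X_\eta(F)=\{\lambda\in\C_+:\ \dist(\lambda,F(\Bd))\ge\eta\}.$$

\begin{theorem}\label{main}
Let $\HH$ be a radially weighted Besov space, let $f\in\HH\cap N^+(\HH)$ be zero-free, and let $F$ be a branch of $\log(1/f)$.

(a) If $f$ is cyclic, then $F\in N^+(\HH)$.

(b) If $F\in N^+(\HH)$ and $X_\eta(F)$ is not thin for some $\eta>0$, then $f$ is cyclic.

(c) If $\|f\|_\infty\le1$ and $n\in\N$, then $G_n\circ F\in N^+(\HH)$ if and only if $F\in N^+(\HH)$.
\end{theorem}

The assumption $f\in N^+(\HH)$ is automatic if $\HH$ is a complete Pick space or if $f$ is a multiplier. In (b) it is also automatic for bounded $f$, by Lemma \ref{positive}. Apart from the margin $\eta$, the hypothesis in (b) is the weakest possible restriction on the range of $F$.

\begin{theorem}\label{sharp}
Let $d\ge1$, and let $\Omega\subseteq\C_+$ be a domain such that $\C_+\setminus\Omega$ is thin. Then there is $F\in N^+(H^2_d)$ with values in $\Omega$ such that $e^{-F}$ is a non-cyclic multiplier of $H^2_d$.
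\end{theorem}

For bounds on the argument in terms of the modulus, the two theorems give an exact answer.

\begin{cor}\label{beta}
Let $\beta:[0,\infty)\to[0,\infty)$ be non-decreasing.

(a) Suppose $\int_1^\infty\beta(t)t^{-2}dt=\infty$. Let $\HH$ and $f$ be as in Theorem \ref{main}, and assume $\beta(\arg f)\le\log^+(1/|f|)$ at all points where $\arg f\ge0$. Then $f$ is cyclic if and only if $\log f\in N^+(\HH)$.

(b) Suppose $\int_1^\infty\beta(t)t^{-2}dt<\infty$. Then for each $d$ there is a zero-free, non-cyclic $f\in\Mult(H^2_d)$ such that $\log f\in N^+(H^2_d)$ and $\beta(|\arg f|)\le\log(1/|f|)$ in $\Bd$.
\end{cor}

If $\beta$ vanishes on $[0,M]$ and equals $t$ for $t>M$, we recover the theorem of \cite{APRSS2}, and see that a one-sided bound on $\arg f$ is enough. The choice $\beta(t)=t/\log(e+t)$ gives the example in the abstract. The first of the sufficient conditions in \cite{APRSS2} turns out to need no side condition at all.

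\begin{cor}\label{loginH}
Let $\HH$ be a radially weighted Besov space with the complete Pick property. If $f\in\HH$ is zero-free and $\log f\in\HH$, then $f$ is cyclic.
\end{cor}

In view of Theorem \ref{main}(a) and \cite{AR}, one would expect a function in $H^2_d$ to be cyclic precisely when it is outer, in a suitable sense, and its logarithm is in $N^+(H^2_d)$. This is false in every dimension $d\ge 2$, even for very strong notions of being outer.

\begin{theorem}\label{counter}
Let $d\ge2$. There are a zero-free contractive multiplier $f$ of $H^2_d$ and a function $W\in\Hol(\Bd)$ such that
\begin{enumerate}
\item $\log f\in N^+(H^2_d)$,
\item $1/|f|\le\re W$ in $\Bd$,
\item $f$ is not cyclic in $H^2_d$.
\end{enumerate}
\end{theorem}

By (2), for every analytic map $\Phi:\D\to\Bd$ the function $1/(f\circ\Phi)$ is in $H^1(\D)$, so $f\circ\Phi$ is outer. Moreover, the functions $(1+W/j)^{-1}$ lie in $fH^\infty$, are bounded by $1$, and tend to $1$ pointwise as $j\to\infty$. Thus $f$ is weak$^*$ sequentially cyclic in $H^\infty(\Bd)$ in the sense of \cite{DR}. That $H^\infty(\Bd)$ and $\Mult(H^2_d)$ see the boundary differently is known from Hartz's work on Henkin measures \cite{Hartz}. Our construction does not use his examples.

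Section \ref{prelim} contains definitions and quoted results, and Section \ref{besov} a chain rule for multipliers. Theorem \ref{main} and Corollary \ref{loginH} are proved in Section \ref{logs}, and Theorem \ref{sharp} and Corollary \ref{beta} in Section \ref{bounds}. Section \ref{example} gives the construction for Theorem \ref{counter}, and Section \ref{questions} records what is left open.

\section{Preliminaries}\label{prelim}

\subsection{Definitions}
Let $R=\sum_j z_j\partial/\partial z_j$, and let $\sigma$ be normalized surface measure on $\partial\Bd$. A measure $d\om(rw)=d\mu(r)d\sigma(w)$ is admissible if $\mu$ is a finite measure on $[0,1]$ with $\mu((r,1])>0$ for all $r<1$. For an integer $N\ge0$ the radially weighted Besov space is
$$B^N_\om=\{f\in\Hol(\Bd):R^Nf\in L^2(\om)\},$$
where a point mass of $\mu$ at $1$ contributes a Hardy space norm. Polynomials are multipliers of $B^N_\om$ and are dense in it, and $\Mult(B^0_\om)=H^\infty$. We refer to \cite[Section 2]{APRSS2} for the basic facts. We write $\Mult(\HH,\HK)$ for the multipliers from $\HH$ to $\HK$.

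A normalized complete Pick kernel has the form $(1-\la b(z),b(w)\ra)^{-1}$, where $b$ takes values in a Hilbert space and vanishes at some point $w_0$. A complete Pick space is a space that has such a kernel for an equivalent norm.

Let $\HH=B^N_\om$. A sequence that is bounded in $\Mult(\HH)$ and converges pointwise converges weakly in $\HH$. If $v$ is a multiplier and $h\in\HH$, then $[vh]=\overline{v[h]}\subseteq[h]$. Hence $vh$ is cyclic if and only if both $v$ and $h$ are, and $N^+(\HH)$ is an algebra. It follows that if $f=u/v$ is zero-free, with multipliers $u,v$ and $v$ cyclic, then
\begin{equation}\label{unit}
1/f\in N^+(\HH)\iff u\text{ is cyclic}.
\end{equation}
If in addition $f\in\HH$, then both conditions are equivalent to the cyclicity of $f$. For Pick spaces this is \cite[Theorem 3.1]{APRSS2}.

\subsection{Results that will be quoted}
The next two statements are also recalled in \cite[Section 2.2]{APRSS2}.

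\begin{theorem}\label{pick}
Let $\HH$ have a normalized complete Pick kernel.

(a) \cite[Theorem 1.1]{AHMR18} If $\|h\|\le1$, then $h=\varphi/(1-\psi)$, where $\varphi,\psi$ are contractive multipliers, $\psi(w_0)=0$, and $|\varphi|^2+|\psi|^2\le1$.

(b) \cite[Lemma 2.3]{AHMR17} If $\psi\ne1$ is a contractive multiplier, then $1-\psi$ is cyclic.

(c) \cite[Lemma 3.3]{AHMR23} If $f$ is a cyclic multiplier, then there are multipliers $\varphi_j$ with $\|\varphi_jf\|_{\Mult(\HH)}\le1$ and $\varphi_jf\to1$ pointwise.
\end{theorem}

\begin{lemma}[\cite{APRSS1}]\label{recursion}
Let $\om$ be admissible and $k\ge1$. An analytic function $\varphi$ is in $\Mult(B^k_\om)$ if and only if $\varphi\in\Mult(B^{k-1}_\om)$ and $R\varphi\in\Mult(B^k_\om,B^{k-1}_\om)$, and
$$\|\varphi\|_{\Mult(B^k_\om)}\approx\|\varphi\|_{\Mult(B^{k-1}_\om)}+\|R\varphi\|_{\Mult(B^k_\om,B^{k-1}_\om)}.$$
\end{lemma}

We also need Dahlberg's form of Beurling's minimum principle. Here and below $dA$ is area measure.

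\begin{theorem}[\cite{Dahlberg}]\label{dahlberg}
If $X\subseteq\C_+$ is measurable and $\int_X(1+|\lambda|^2)^{-1}dA=\infty$, then $X$ is not thin.
\end{theorem}

In particular, $X_1(F)$ is not thin if $\im F$ is bounded or if $|\im F|\le C\re F$.

\section{A chain rule in weighted Besov spaces}\label{besov}

In this section and the next, $\HH=B^N_\om$. We say that $v\in\Mult(\HH)$ \emph{controls} $F\in\Hol(\Bd)$ if
$$v\,RF\in\Mult(B^k_\om,B^{k-1}_\om)\qquad\text{for }1\le k\le N.$$
By Lemma \ref{recursion}, this property passes from $v$ to its products with multipliers, and it holds in the following two cases.
\begin{itemize}
\item If $F=u/v$ with multipliers $u,v$, then $v^2$ controls $F$, because $v^2RF=vRu-uRv$.
\item If $v$ is a zero-free multiplier, then $v$ controls $\log(1/v)$, because $vR\log(1/v)=-Rv$.
\end{itemize}
The following lemma extends the induction in \cite[Lemma 4.1]{APRSS2} to general compositions.

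\begin{lemma}\label{chain}
Suppose $v$ controls $F$, and let $s\ge0$ be an integer. There is $C>0$ such that
$$\|v^{N+s}\,\Theta\circ F\|_{\Mult(\HH)}\le C\max_{0\le j\le N}\|v^s\,\Theta^{(j)}\circ F\|_\infty$$
for every $\Theta$ that is analytic in a neighborhood of $F(\Bd)$.
\end{lemma}

\begin{proof}
We prove the estimate with $k$ in place of $N$, for $k=0,\dots,N$. The case $k=0$ is the identity $\Mult(B^0_\om)=H^\infty$. Suppose the estimate holds for $k-1$. Then it bounds
$$\varphi_0=v^{k-1+s}\,\Theta\circ F\quad\text{and}\quad\varphi_1=v^{k-1+s}\,\Theta'\circ F$$
in $\Mult(B^{k-1}_\om)$ by a constant times $\max_{j\le k}\|v^s\Theta^{(j)}\circ F\|_\infty$. We have
$$R(v\varphi_0)=(k+s)\varphi_0\,Rv+\varphi_1\,vRF.$$
Both $Rv$ and $vRF$ multiply $B^k_\om$ into $B^{k-1}_\om$, so Lemma \ref{recursion} gives the required bound for $v\varphi_0$ in $\Mult(B^k_\om)$.
\end{proof}

\section{Logarithms and exponentials in the Smirnov class}\label{logs}

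The obstacle to Theorem \ref{main}(a) is that no power of $f$ need make $\log f$ bounded. We therefore use $1/(1+\log(1/f))$ to build the denominator. This function was used in \cite[Section 6]{AR} to write $\log f$ as a quotient with a zero-free denominator. Here we show that the denominator is cyclic.

\begin{lemma}\label{positive}
Suppose $\re F\ge0$ and $F$ is controlled by a cyclic multiplier $v$. Then $F$, $1/(1+F)$, and $e^{-F}$ belong to $N^+(\HH)$. This applies in particular to every $F\in N^+(\HH)$ with $\re F\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{chain} with $s=0$, the function $v^Ne^{-F}$ is a multiplier, and the functions
$$b_\eps=\frac{v^N}{1+\eps F},\qquad0<\eps\le1,$$
are multipliers with uniformly bounded norms. So $e^{-F}$ and $1/(1+F)$ are in $N^+(\HH)$. The function
$$c_\eps=v^N\frac{1+F}{1+\eps F}=\frac1\eps v^N+\Big(1-\frac1\eps\Big)b_\eps$$
is a multiplier too, and hence $v^Nb_\eps=c_\eps b_1\in[b_1]$. As $\eps\to0$, we have $v^Nb_\eps\to v^{2N}$ weakly. Thus $[b_1]$ contains the cyclic function $v^{2N}$, and $b_1$ is cyclic. Consequently $1+F=v^N/b_1\in N^+(\HH)$.
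\end{proof}

\begin{theorem}\label{necessity}
If $e^F$ and $e^{-F}$ are in $N^+(\HH)$, where $F\in\Hol(\Bd)$, then $F\in N^+(\HH)$.
\end{theorem}

\begin{proof}
By \eqref{unit}, $e^F$ is a quotient of two cyclic multipliers. So it suffices to show that $\log(1/v)\in N^+(\HH)$ for a cyclic multiplier $v$ with $\|v\|_\infty\le1$. This function has non-negative real part and is controlled by $v$, so Lemma \ref{positive} applies.
\end{proof}

For the converse we use a version of the classical resolvent method of Carleman. An annihilating functional gives rise to an entire function, which is then shown to vanish.

\begin{theorem}\label{sufficiency}
Suppose $F$ and $e^{-F}$ are in $N^+(\HH)$, and $X_\eta(F)$ is not thin for some $\eta>0$. Then $e^F\in N^+(\HH)$.
\end{theorem}

\begin{proof}
Write $f=e^{-F}$. Choose a cyclic multiplier $v$ that controls $F$ and satisfies $vf\in\Mult(\HH)$. For example, multiply a denominator of $f$ by the square of a denominator of $F$. By \eqref{unit} we must show that $vf$ is cyclic. Let $L$ be a bounded linear functional on $\HH$ that annihilates $[vf]$.

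For $0\le t\le1$ we have $|ve^{-tF}|\le\max(|v|,|vf|)$. By Lemma \ref{chain} with $s=1$, the functions $h_t=v^{N+1}e^{-tF}$ are bounded in $\Mult(\HH)$. Hence $t\mapsto h_t$ is weakly continuous in $\HH$. Define the entire function
$$E(\lambda)=\int_0^1e^{\lambda t}L(h_t)\,dt.$$
There is $K>0$ such that $|E(\lambda)|\le K\max(1,e^{\re\lambda})$ on $\C$.

Let $\lambda\in X_\eta(F)$. By Lemma \ref{chain}, $m_\lambda=v^N/(F-\lambda)$ is a multiplier, with a norm bound independent of $\lambda$. Evaluating the weak integral at points of $\Bd$, we find
$$\int_0^1e^{\lambda t}h_t\,dt=v^{N+1}\frac{1-e^\lambda f}{F-\lambda}=m_\lambda v-e^\lambda m_\lambda\,vf.$$
The last term lies in $[vf]$, so $E(\lambda)=L(m_\lambda v)$. After increasing $K$, we thus have $|E|\le K$ on $X_\eta(F)$.

Suppose $E\not\equiv0$. Then $u(\lambda)=\re\lambda-\log(|E(\lambda)|/K)$ is non-negative and superharmonic on $\C_+$, and $u\ge\re\lambda$ on $X_\eta(F)$. As this set is not thin, the same inequality holds on all of $\C_+$. Hence $|E|\le K$ on $\C$, and $E$ is constant. But $E(\lambda)\to0$ as $\lambda\to-\infty$, a contradiction.

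So $E\equiv0$, and the continuous function $L(h_t)$ vanishes on $[0,1]$. Taking $t=0$ gives $L(v^{N+1})=0$. Therefore $v^{N+1}\in[vf]$, and $vf$ is cyclic.
\end{proof}

\begin{lemma}\label{iterate}
If $\re F\ge0$, then $F\in N^+(\HH)$ if and only if $\log(1+F)\in N^+(\HH)$.
\end{lemma}

\begin{proof}
Let $G=\log(1+F)$. If $F\in N^+(\HH)$, then $e^{\pm G}\in N^+(\HH)$ by Lemma \ref{positive}, and $G\in N^+(\HH)$ by Theorem \ref{necessity}.

Conversely, let $G\in N^+(\HH)$. Since $\re G\ge0$, Lemma \ref{positive} gives $e^{-G}\in N^+(\HH)$. Since $|\im G|\le\pi/2$, Theorem \ref{sufficiency} gives $1+F=e^G\in N^+(\HH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $e^{-F}=f\in N^+(\HH)$, and $f$ is cyclic exactly when $e^F\in N^+(\HH)$. So (a) follows from Theorem \ref{necessity}, and (b) from Theorem \ref{sufficiency}. In (c) every $G_n\circ F$ has non-negative real part, and we apply Lemma \ref{iterate} repeatedly.
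\end{proof}

\begin{proof}[Proof of Corollary \ref{loginH}]
By Theorem \ref{pick}(a), $F=\log(1/f)=c\varphi/(1-\psi)$ with $c>0$ and $\varphi,\psi$ as stated there. The binomial series for $(1-\psi)^{1/2}$ converges in the multiplier norm, and this multiplier is cyclic because its square is. Hence $U=(1-\psi)^{-1/2}\in N^+(\HH)$. We have $|\arg U|\le\pi/4$ and
$$|F|^2\le c^2\frac{1-|\psi|^2}{|1-\psi|^2}\le2c^2|U|^2\le4c^2(\re U)^2.$$
Thus $F_1=4cU$ and $F_2=4cU+F$ lie in $N^+(\HH)$ and satisfy $|\im F_j|\le C\re F_j$. By Lemma \ref{positive} and Theorem \ref{sufficiency}, $e^{\pm F_j}\in N^+(\HH)$. Therefore $1/f=e^{F_2}e^{-F_1}\in N^+(\HH)$, and $f$ is cyclic.
\end{proof}

\section{Bounds on the argument}\label{bounds}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $u\ge0$ be superharmonic on $\C_+$, with $u\ge\re\lambda$ on $\C_+\setminus\Omega$ and $u(\lambda_0)<\re\lambda_0$. Then $\lambda_0\in\Omega$. Let $P:\D\to\Omega$ be a universal covering map with $P(0)=\lambda_0$.

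Since $\re P>0$, the radial limits $P^*$ exist and are finite almost everywhere. Since $P$ is a covering map, they lie in $\partial\Omega$. By lower semicontinuity of $u$, we get $\liminf_{r\to1}u(P(r\zeta))\ge\re P^*(\zeta)$ almost everywhere; this is trivial if $\re P^*(\zeta)=0$. As $u\circ P$ is superharmonic, Fatou's lemma yields
$$\int_{\partial\D}\re P^*\,d\sigma\le u(\lambda_0)<\re P(0).$$
So $e^{-P}$ is not outer.

Set $F(z)=P(z_1)$. By von Neumann's inequality, $e^{-F}$ and $\psi=(F-1)/(F+1)$ are contractive multipliers of $H^2_d$. Hence $F=(1+\psi)/(1-\psi)\in N^+(H^2_d)$. Restriction to the $z_1$-axis maps $H^2_d$ contractively onto $H^2(\D)$, so $e^{-F}$ is not cyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{beta}]
(a) Let $F=-\log f$ and $b(y)=\max(\beta(y-1)-1,0)$ for $y>1$. By hypothesis, $X_1(F)$ contains all points $x-iy$ with $y>1$ and $0<x<b(y)$. Hence
$$\int_{X_1(F)}\frac{dA}{1+|\lambda|^2}\ge\int_1^\infty\frac{\min(b(y),y)}{1+2y^2}\,dy.$$
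If $b(y)\le y$ for all large $y$, this integral diverges by the assumption on $\beta$. Otherwise $b(y_k)>y_k$ for a sequence $y_k\to\infty$, and by monotonicity each interval $[y_k,2y_k]$ contributes at least $1/9$. So the integral diverges again. Now apply Theorems \ref{dahlberg} and \ref{main}.

(b) Let $\Omega$ be the interior of $\{x+iy:x>\beta(|y|)\}$, and let $u$ be the Poisson integral over $\C_+$ of $2\beta(|t|)$. The Poisson kernel at $x+iy$ gives mass $1/2$ to each of the half lines $t>y$ and $t<y$. Therefore
$$u(x+iy)\ge\lim_{t\downarrow|y|}\beta(t)\ge x\qquad\text{on }\C_+\setminus\Omega.$$
Also $u(x)=o(x)$ as $x\to+\infty$. So $\C_+\setminus\Omega$ is thin, and Theorem \ref{sharp} applies.
\end{proof}

\section{An outer function that is not cyclic}\label{example}

We now prove Theorem \ref{counter}. We will construct a disc in $\mathbb B_2$ that fails to be analytic by an amount $\alpha_n=\eps/n$ at the $n$-th scale. Since $\sum\alpha_n=\infty$, there is a pluriharmonic function that is bounded below and tends to $+\infty$ at the boundary curve of the disc. Since $\sum\alpha_n^2\log^2n<\infty$, multipliers of $H^2_2$ are nevertheless almost analytic along the disc, enough to detect a very weak singular inner factor. The last step is in the spirit of the theory of asymptotically holomorphic functions of Dyn'kin and Volberg, but it uses only the Cauchy-Pompeiu formula.

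\subsection{An almost analytic disc}
We use the Siegel domain
$$\U=\{p=(z_p,\tau_p)\in\C^2:\ \delta(p)>0\},\qquad\delta(p)=\re\tau_p-|z_p|^2,$$
and we put $\rho(p,q)=\tau_p+\overline{\tau_q}-2z_p\overline{z_q}$. The map $\zeta\mapsto\big(\frac{\zeta_2}{1-\zeta_1},\frac{1+\zeta_1}{1-\zeta_1}\big)$ takes $\mathbb B_2$ biholomorphically onto $\U$, and it turns $\rho$ into
$$\frac{2(1-\la\zeta,\zeta'\ra)}{(1-\zeta_1)(1-\overline{\zeta_1'})}.$$
Thus $\Mult(H^2_2)$ is isometrically identified with $\Mult(\HK)$, where $\HK$ is the space on $\U$ with reproducing kernel $1/\rho$.

For $p,q,b\in\overline\U$, direct calculation gives
\begin{align}
\re\rho(p,q)&=\delta(p)+\delta(q)+|z_p-z_q|^2,\label{realpart}\\
\rho(p,q)&=\rho(p,b)+\rho(b,q)-2\delta(b)-2(z_p-z_b)\overline{(z_q-z_b)}.\label{cocycle}
\end{align}
Together these imply
\begin{equation}\label{triangle}
|\rho(p,q)|\le3\big(|\rho(p,b)|+|\rho(b,q)|\big).
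\end{equation}

Let $M\ge4$ be an integer and $0<\eps\le1/7$. They will be fixed in the proof of Lemma \ref{W}; until then, $c$ and $C$ denote positive absolute constants. For $n\ge1$ and $\re\lambda\ge0$ set
$$\xi_n=M^n,\qquad\alpha_n=\frac\eps n,\qquad a_n=\alpha_n\xi_n^{-1/2},\qquad e_n(\lambda)=e^{-\xi_n\lambda},$$
$$g=\sum_na_ne_n,\qquad H=\sum_na_n^2+2\sum_{m>n}a_ma_n\frac{e_m}{e_n}.$$
The functions $g$ and $H$ are analytic in $\C_+$ and continuous on its closure. Define
$$\Gamma(\lambda)=\big(\overline{g(\lambda)},\ \lambda+2|g(\lambda)|^2-H(\lambda)\big),\qquad\gamma(t)=\Gamma(it)\quad(t\in\R).$$

\begin{lemma}\label{disc}
For $\lambda,\mu\in\overline{\C_+}$ we have
$$\rho(\Gamma(\lambda),\Gamma(\mu))=(\lambda+\overline\mu)(1+\theta),\qquad\text{where }|\theta|\le24\eps^2<\tfrac12.$$
In particular, $\frac12\re\lambda\le\delta(\Gamma(\lambda))\le\frac32\re\lambda$. So $\Gamma$ maps $\C_+$ into $\U$, and $\gamma$ is a curve in $\partial\U$.
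\end{lemma}

\begin{proof}
Write $e_n$ for $e_n(\lambda)$ and $\tilde e_n$ for $e_n(\mu)$. The difference $\rho(\Gamma(\lambda),\Gamma(\mu))-(\lambda+\overline\mu)$ equals
$$2|g(\lambda)|^2+2|g(\mu)|^2-H(\lambda)-\overline{H(\mu)}-2\overline{g(\lambda)}g(\mu).$$
Expanding, we write this as $2\sum_na_n^2A_n+2\sum_{m>n}a_ma_nB_{mn}$, where
\begin{align*}
A_n&=(|e_n|^2-1)+(|\tilde e_n|^2-1)+(1-\overline{e_n}\tilde e_n),\\
B_{mn}&=\frac{e_m}{e_n}(|e_n|^2-1)+\overline{\Big(\frac{\tilde e_m}{\tilde e_n}\Big)}(|\tilde e_n|^2-1)+\overline{e_m}(e_n-\tilde e_n)+\tilde e_m\overline{(\tilde e_n-e_n)}.
\end{align*}
The function $e^{-w}$ is $1$-Lipschitz on $\overline{\C_+}$, and both $\re\lambda+\re\mu$ and $|\lambda-\mu|$ are at most $|\lambda+\overline\mu|$. Hence $|A_n|\le3\xi_n|\lambda+\overline\mu|$ and $|B_{mn}|\le4\xi_n|\lambda+\overline\mu|$. Since $a_ma_n\xi_n\le\alpha_n^22^{n-m}$ for $m\ge n$, we get $|\theta|\le14\sum\alpha_n^2\le24\eps^2$. The last assertions follow from $\rho(p,p)=2\delta(p)$.
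\end{proof}

Let $Z=\partial_z+2\overline z\,\partial_\tau$. For $h\in\Hol(\U)$, the chain rule gives
\begin{equation}\label{dbar}
\dbar(h\circ\Gamma)=\overline{g'}\cdot(Zh)\circ\Gamma\qquad\text{in }\C_+.
\end{equation}

\begin{lemma}\label{trace}
If $\|w\|_{\Mult(\HK)}\le1$, then
$$\int_{\C_+}|(Zw)(\Gamma(\lambda))|^2\frac{dA(\lambda)}{|\lambda+1|^2}\le C.$$
\end{lemma}

\begin{proof}
Let $K_p\in\HK$ represent the functional $h\mapsto Zh(p)$. Then
$$\la K_q,K_p\ra=Z_p\overline{Z_q}\,\frac1{\rho(p,q)}=\frac2{\rho(p,q)^2}-\frac{8|z_p-z_q|^2}{\rho(p,q)^3}.$$
By \eqref{realpart} and Lemma \ref{disc}, $|\la K_{\Gamma(\mu)},K_{\Gamma(\lambda)}\ra|\le40|\lambda+\overline\mu|^{-2}$. Since
$$\int_{\C_+}\frac{(\re\mu)^{-1/2}}{|\lambda+\overline\mu|^2}\,dA(\mu)=\pi^2(\re\lambda)^{-1/2},$$
Schur's test shows that $\|\int\phi(\lambda)K_{\Gamma(\lambda)}dA\|_\HK\le C\|\phi\|_{L^2(\C_+)}$ for $\phi\in C_c(\C_+)$. By duality,
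$$\|(Zh)\circ\Gamma\|_{L^2(\C_+)}\le C\|h\|_\HK\qquad(h\in\HK).$$
Apply this to $k=1/\rho(\cdot,\Gamma(1))$ and to $wk$. The lemma follows because $kZw=Z(wk)-wZk$, $|w|\le1$, and $|k(\Gamma(\lambda))|\ge\frac23|\lambda+1|^{-1}$.
\end{proof}

\subsection{A pluriharmonic majorant}
For $p\in\U$ let
$$\Delta=\Delta(p)=\min_{t\in\R}|\rho(p,\gamma(t))|\ge\delta(p).$$
The minimum exists by \eqref{triangle} and Lemma \ref{disc}. Choose a point $b=\gamma(t_0)$ where it is attained. We claim that
\begin{equation}\label{lower}
|\rho(p,\Gamma(s+it))|\ge c(\Delta+s+|t-t_0|)\qquad(s\ge0,\ t\in\R).
\end{equation}
Indeed, let $q=\Gamma(s+it)$ and $r=|\rho(p,q)|$. Then $r\ge\delta(q)\ge s/2$. By \eqref{triangle} and Lemma \ref{disc},
$$\Delta\le|\rho(p,\gamma(t))|\le3(r+\tfrac32s)\le12r,\qquad\tfrac12|t-t_0|\le|\rho(b,q)|\le3(\Delta+r)\le39r,$$
which proves \eqref{lower}.

For $s>0$ put $\ell(s)=e+\log(1+\log^+(1/s))$. This function is non-increasing and satisfies $\ell(ss')\le\ell(s)+\ell(s')$.

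\begin{lemma}\label{W}
For a suitable choice of $M$ and $\eps$ there is $W\in\Hol(\U)$ with $\re W(p)\ge\ell(\Delta(p))$ for all $p\in\U$.
\end{lemma}

\begin{proof}
Fix $n$, and write $\xi=\xi_n$ and $q=q(t)=\Gamma(1/\xi+it)$. Define
$$h_n(p)=\xi^{-3/2}\int_\R e^{-i\xi t}\frac{z_p-z_q}{\rho(p,q)^3}\,dt.$$
This makes sense for $p\in\U$ and for $p\in\gamma(\R)$, and it is analytic in $\U$. By \eqref{realpart}, $|z_p-z_q|\le|\rho(p,q)|^{1/2}$. So \eqref{lower} gives
\begin{equation}\label{far}
|h_n(p)|\le C(1+\xi_n\Delta)^{-3/2}.
\end{equation}

Next suppose $\xi\Delta\le1$, and let $r=1/\xi+|t-t_0|\ge\Delta$. By \eqref{triangle}, \eqref{lower}, and Lemma \ref{disc}, both $|\rho(p,q)|$ and $|\rho(b,q)|$ are comparable to $r$. By \eqref{realpart} and \eqref{cocycle},
$$|z_p-z_b|\le\sqrt\Delta,\qquad|z_b-z_q|\le C\sqrt r,\qquad|\rho(p,q)-\rho(b,q)|\le C\sqrt{\Delta r}.$$
Hence the integrands for $h_n(p)$ and $h_n(b)$ differ by at most $C\sqrt\Delta\,r^{-3}$. Integrating, we obtain
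\begin{equation}\label{near}
|h_n(p)-h_n(b)|\le C\sqrt{\xi_n\Delta}\qquad\text{if }\xi_n\Delta\le1.
\end{equation}

To compute $h_n(b)$, substitute $y=\xi(t_0-t)$. By Lemma \ref{disc}, $\rho(b,q)=\xi^{-1}(1+iy)(1+\theta)$, where $|\theta|\le24\eps^2$. Also
$$z_b-z_q=\sum_ka_ke^{i\xi_kt_0}\big(1-e^{-M^{k-n}(1+iy)}\big).$$
The term $k=n$ contributes to $h_n(b)$ the amount
$$\alpha_n\int_\R\frac{e^{iy}-e^{-1}}{(1+iy)^3(1+\theta)^3}\,dy=\alpha_n\Big(\frac\pi e+O(\eps^2)\Big),$$
because $\int_\R e^{iy}(1+iy)^{-3}dy=\pi/e$ and $\int_\R(1+iy)^{-3}dy=0$. For the other terms we use
$$\big|1-e^{-M^{k-n}(1+iy)}\big|\le\min\big(2,M^{k-n}|1+iy|\big),\qquad\alpha_k\le(1+|k-n|)\alpha_n.$$
Their total contribution is at most
$$C\sum_{k\ne n}\alpha_kM^{-|k-n|/2}\le CM^{-1/2}\alpha_n.$$
Since $\pi/e>1$, we can now fix $M$ large and $\eps$ small so that
\begin{equation}\label{oncurve}
\re h_n(\gamma(t_0))\ge\alpha_n\qquad\text{for all }n\ge1\text{ and }t_0\in\R.
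\end{equation}
From here on, constants may depend on $M$ and $\eps$.

By \eqref{far}, $W_0=\sum_nh_n$ converges locally uniformly in $\U$. Use \eqref{far} when $\xi_n\Delta>1$, and \eqref{near} and \eqref{oncurve} when $\xi_n\Delta\le1$. The error terms are dominated by geometric series, so
$$\re W_0(p)\ge\sum_{n:\,\xi_n\Delta\le1}\frac\eps n-C\ge\eps\,\ell(\Delta)-C'.$$
Take $W=(W_0+C')/\eps$.
\end{proof}

\subsection{The function $f$}
We need a singular probability measure $\nu$ on $[0,1]$ such that
\begin{equation}\label{nu}
\nu(I)\le4|I|\log\ell(|I|)\qquad\text{for all intervals }I.
\end{equation}
Choose positive integers $m_1<m_2<\cdots$ with $2^k\le\log\ell(2^{-m_k})$. Let $\nu$ be the distribution of a random number whose binary digits in the places $m_k$ are $0$, and whose other digits are independent and fair. Its support has Lebesgue measure $0$. A dyadic interval of length $2^{-m}$ has mass at most $2^{-m}\log\ell(2^{-m})$, and \eqref{nu} follows.

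For $\kappa>0$ define
$$F(p)=\kappa\int\frac{d\nu(t)}{\rho(p,\gamma(t))},\qquad f=e^{-F}.$$
By \eqref{realpart}, $\re F>0$ in $\U$.

\begin{lemma}\label{F}
(a) The functions $\psi=(F-1)/(F+1)$ and $f$ are contractive multipliers of $\HK$.

(b) If $\kappa$ is small enough, then $1/|f(p)|\le\ell(\Delta(p))$ for all $p\in\U$.
\end{lemma}

\begin{proof}
(a) With $q=\gamma(t)$, identity \eqref{cocycle} gives
$$\frac{F(p)+\overline{F(p')}}{\rho(p,p')}=\kappa\int\Big(1+\frac{2(z_p-z_q)\overline{(z_{p'}-z_q)}}{\rho(p,p')}\Big)\frac{d\nu(t)}{\rho(p,q)\overline{\rho(p',q)}}.$$
This kernel is positive definite. Hence so is $(1-\psi(p)\overline{\psi(p')})/\rho(p,p')$, which says that $\psi$ is a contractive multiplier. By von Neumann's inequality the same is true of $f=\exp(-\frac{1+\psi}{1-\psi})$.

(b) For $j\ge0$ let $s_j=2^j\Delta$ and $c_{nj}=\min(\xi_ns_j,(\xi_ns_j)^{-1})^{1/2}$. The sums $\sum_nc_{nj}$ and $\sum_jc_{nj}$ are bounded by a constant. If $|t-t_0|\le s_j$, then by the Cauchy-Schwarz inequality
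$$|z_{\gamma(t)}-z_b|^2\le\Big(\sum_na_n\min(2,\xi_ns_j)\Big)^2\le Cs_j\sum_n\alpha_n^2c_{nj}.$$
By \eqref{realpart}, $\re\rho(p,\gamma(t))\le2\Delta+2|z_{\gamma(t)}-z_b|^2$.

Split $\R$ into the set $|t-t_0|\le s_0$ and the sets $s_{j-1}<|t-t_0|\le s_j$, $j\ge1$. On the $j$-th set we have $|\rho(p,\gamma(t))|\ge cs_j$ by \eqref{lower}, and its $\nu$-measure is at most $8s_j\log\ell(\Delta)$ by \eqref{nu}. Therefore
\begin{align*}
\re F(p)&=\kappa\int\frac{\re\rho(p,\gamma(t))}{|\rho(p,\gamma(t))|^2}\,d\nu(t)\\
&\le C\kappa\log\ell(\Delta)\sum_{j\ge0}\Big(2^{-j}+\sum_n\alpha_n^2c_{nj}\Big)\le C'\kappa\log\ell(\Delta).
\end{align*}
Take $\kappa\le1/C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
First let $d=2$, and identify $\mathbb B_2$ with $\U$. Property (1) holds by Theorem \ref{pick}(b), since $F=(1+\psi)/(1-\psi)$. Property (2) follows from Lemmas \ref{W} and \ref{F}(b). It remains to prove (3).

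Consider the singular inner function
$$S(\lambda)=\exp\Big(-\frac{2\kappa}9\int\frac{d\nu(t)}{\lambda-it}\Big),\qquad\lambda=x+iy\in\C_+.$$
It satisfies $|S(1)|<1$, and $|S(x+iy)|\to1$ as $x\to0$ for almost every $y$. By \eqref{realpart} and Lemma \ref{disc},
$$\re\frac1{\rho(\Gamma(\lambda),\gamma(t))}\ge\frac29\,\frac x{|\lambda-it|^2}.$$
Combining this with Lemma \ref{F}(b) and $\Delta(\Gamma(\lambda))\ge x/2$, we get
\begin{equation}\label{S}
\frac1{\ell(x/2)}\le|f(\Gamma(\lambda))|\le|S(\lambda)|.
\end{equation}
The function $g'(x+iy)$ is $2\pi$-periodic in $y$, with mean square $\sum_n\alpha_n^2\xi_ne^{-2\xi_nx}$. Hence
\begin{equation}\label{finite}
\begin{split}
\int_{\C_+}\frac{|g'|^2}{|S|^2}\frac{dA}{|\lambda+1|^2}&\le C\sum_n\alpha_n^2\int_0^\infty e^{-2s}\,\ell\Big(\frac s{2\xi_n}\Big)^2ds\\
&\le C\sum_n\frac{\log^2(n+1)}{n^2}<\infty.
\end{split}
\end{equation}

Assume that $f$ is cyclic. By Theorem \ref{pick}(c) there are contractive multipliers $w_j=\varphi_jf$ that tend to $1$ pointwise, and hence locally uniformly. Put
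$$u_j=\frac{w_j\circ\Gamma}S.$$
Each $u_j$ is smooth in $\C_+$, and by \eqref{S} it is bounded by $\|\varphi_j\|_\infty$. Since $|u_j|\le1/|S|$, we have $\limsup_{x\to0}|u_j(x+iy)|\le1$ for almost every $y$.

We claim that
$$I_j:=\int_{\C_+}\frac{|\dbar u_j|}{|\lambda^2-1|}\,dA=\int_{\C_+}\frac{|g'|\,|(Zw_j)\circ\Gamma|}{|S|\,|\lambda^2-1|}\,dA\longrightarrow0,$$
where the equality is \eqref{dbar}. Let $Q\subset\C_+$ be a compact set containing $\{|\lambda-1|\le1/2\}$. The integral over $Q$ tends to $0$, because $(Zw_j)\circ\Gamma\to0$ uniformly there. Outside $Q$ we have $|\lambda-1|\ge|\lambda+1|/5$. By Lemma \ref{trace} and the Cauchy-Schwarz inequality, the remaining integral is at most
$$C\Big(\int_{\C_+\setminus Q}\frac{|g'|^2}{|S|^2}\frac{dA}{|\lambda+1|^2}\Big)^{1/2}.$$
By \eqref{finite} this is small for large $Q$, uniformly in $j$. The claim follows.

For $0<s<1/4$ let
$$k_s(\lambda)=\frac1{\lambda-1}-\frac1{\lambda+1-2s},\qquad\text{so that }|k_s(\lambda)|\le\frac4{|\lambda^2-1|}\text{ on }\C_+.$$
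Apply the Cauchy-Pompeiu formula with this kernel on large half discs in $\{\re\lambda>s\}$. As $u_j$ is bounded, the circular arcs contribute nothing in the limit, and
$$u_j(1)=\frac1\pi\int_\R\frac{(1-s)\,u_j(s+iy)}{(1-s)^2+y^2}\,dy-\frac1\pi\int_{\re\lambda>s}k_s\,\dbar u_j\,dA.$$
Let $s\to0$ with $j$ fixed. Since $u_j$ is bounded, Fatou's lemma gives $|u_j(1)|\le1+\frac4\pi I_j$. Now $j\to\infty$ yields $1/|S(1)|\le1$, a contradiction. This proves the theorem for $d=2$.

For $d>2$, regard $f$, $\psi$, and $W$ as functions of the first two variables $z'=(z_1,z_2)$. The kernel $(1-\la z',w'\ra)/(1-\la z,w\ra)$ is positive definite, so $f$ and $\psi$ are contractive multipliers of $H^2_d$. Thus (1) and (2) persist. So does (3), because restriction maps $H^2_d$ contractively onto $H^2_2$.
\end{proof}

\section{Two questions}\label{questions}

We have not found a supplement to the condition $\log f\in N^+(H^2_d)$ that is both necessary and sufficient for cyclicity when $d\ge2$. By Theorem \ref{counter}, such a supplement cannot follow from the existence of a pluriharmonic majorant for $1/|f|$. Our example depends on the kernel of $H^2_d$, and it does not settle the problem in smaller spaces.

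\begin{ques}
Let $d\ge2$ and $0<a<1$, and let $\HH$ have kernel $(1-\la z,w\ra)^{-a}$. If $f\in\Mult(\HH)$ is weak$^*$ sequentially cyclic in $H^\infty$ and $\log f\in N^+(\HH)$, must $f$ be cyclic?
\end{ques}

For general domains there also remains the margin $\eta$ between Theorems \ref{main}(b) and \ref{sharp}.

\begin{ques}
In Theorem \ref{main}(b), is it enough to assume that $\C_+\setminus F(\Bd)$ is not thin?
\end{ques}

\end{document}
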